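\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{area_thm}{Theorem A}
\newtheorem*{cone_thm}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\L{\mathcal L}
\def\id{\textnormal{id}}
\def\area{\textnormal{area}}
\def\diam{\textnormal{diam}}
\def\Aut{\textnormal{Aut}}
\def\til{\widetilde}

\begin{document}

\title{Asymptotic cones of conjugation invariant word metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Give a nonabelian free group of finite rank its conjugation invariant word metric, or give its commutator subgroup the commutator length. Then no asymptotic cone is simply connected: every cone has $\Z^\N$ in its fundamental group, and has nonzero homology in every degree. Moreover, the Cayley graph satisfies no isoperimetric inequality at any scale. The same is true in finitely generated acylindrically hyperbolic groups, and there is a version for verbal subgroups.
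\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, and let $S\subset G$ be closed under inversion and conjugation. Write $C_S$ for the Cayley graph of the normal subgroup $\langle S\rangle$ with respect to $S$. The word metric on $\langle S\rangle$ is invariant under multiplication on either side. We call $S$ {\em admissible} if $\langle S\rangle$ is infinite, and $S$ is either a finite union of conjugacy classes, or the set of values of $W^{\pm1}$ for a word $W$ whose exponent sums have greatest common divisor different from $1$. (If this divisor is $1$, every element of $G$ is a value of $W$.) The familiar examples are of this kind:

\begin{enumerate}
\item the conjugates of a finite generating set, which give the {\em conjugation invariant word metric} on $G$ (the cancellation metric, if $G$ is free \cite{BGKM});
\item the commutators, which give commutator length, and more generally the values of $W$, which give $W$-length \cite{CZ,CZ_W};
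\item the primitive elements of a free group, or the simple loops in a surface group \cite{Margalit_Putman}, where $G$ is the automorphism group;
\item the bounding pair maps in a Torelli group, where $G$ is the mapping class group.
\end{enumerate}

Because of the two-sided invariance, every asymptotic cone of $C_S$ is a complete geodesic metric {\em group}. The first question about the topology of this group is whether it is contractible, or at least simply connected. As far as we know, this has been open even when $G$ is free of rank two.The known results point towards a positive answer. Calegari--Zhuang \cite{CZ} showed that $C_S$ is large scale simply connected if $G$ is finitely presented and $S$ is the set of commutators. In \cite{CZ_W} they found normed vector spaces inside the cones of suitable $W$-lengths. Karlhofer \cite{Karlhofer} showed that the cone of the infinite symmetric group is contractible. K\k{e}dra--Libman \cite{Kedra_Libman} constructed a ``directional'' cone, which maps to the usual one and is always contractible. On the algebraic side, K\k{e}dra--Libman--Nie \cite{KLN} recently found torsion in asymptotic cones of free groups.

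We show that the answer is negative for every cone, whenever $G$ is {\em acylindrically hyperbolic}. This class \cite{Osin} contains the nonelementary word-hyperbolic groups, most mapping class groups, and $\Aut(F_n)$ for $n\ge2$ \cite{Genevois_Horbez}.

The {\em $K$-area} of a loop $\gamma$ in a graph is the least number of loops of length at most $K$ whose sum, as a $1$-chain, is $\gamma$. In the setting of \cite{CZ}, every loop has finite $K$-area once $K$ is large. Our first main theorem, proved in \S~\ref{hyperbolic_section}, says that this area cannot be bounded by any function of length.

\begin{area_thm}
Let $G$ be acylindrically hyperbolic, and let $S$ be admissible. There is a constant $c$ such that for every $K\ge1$, the $K$-area is unbounded on the set of loops in $C_S$ of length at most $cK$.
\end{area_thm}

For comparison, the theorem of Bestvina--Bromberg--Fujiwara \cite{BBF_verbal} on verbal width says that $C_S$ has infinite diameter when $S$ comes from a word. Since the loops in Theorem~A have length comparable to $K$, they survive in every asymptotic cone. This leads to our second main theorem, proved in \S~\ref{cone_section}:

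\begin{cone_thm}
Let $G$ be acylindrically hyperbolic, let $S$ be admissible, and let $Y$ be any asymptotic cone of $C_S$. Then $\pi_1(Y)$ is uncountable, $Y$ is not semilocally simply connected, and $H_m(Y;\Z)$ is infinitely generated for every $m\ge1$. If $S$ is a finite union of conjugacy classes, or comes from a word whose exponent sums all vanish, then $\pi_1(Y)$ contains $\Z^\N$.
\end{cone_thm}

The proofs rest on two ideas from \cite{CZ}. The first is that a loop in $C_S$ is a closed surface mapping to a $K(G,1)$, and so has a homology class. In a surface group of large genus, the defining relation therefore does not follow from short relations (\cite{CZ}, Example~3.7). A free group has no second homology, but it has the same elementary theory as a surface group, by Sela and Kharlampovich--Myasnikov. A {\em bound} on area is a first-order statement, so the obstruction passes to the free group. Kharlampovich--Myasnikov \cite{KM_genus} used the same kind of transfer one dimension lower, to find elements of large commutator length whose squares have bounded commutator length.

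The second idea is that there are arbitrarily complicated elements at bounded distance from $\id$ in $C_S$, and that they can be detected by counting functions whose defect, and hence whose Lipschitz constant, is uniformly bounded (\cite{CZ}, Lemmas~2.8 and~4.8). We use counting functions with values in a free group of large rank to carry our loops into $G$.

\section{Definitions and basic properties}\label{definition_section}

From now on $S$ is an admissible subset of $G$. We attach to it an integer $k$. If $S$ is a finite union of conjugacy classes, or comes from a word whose exponent sums all vanish, put $k=0$. Otherwise let $k$ be a prime dividing all the exponent sums of $W$. By convention $\Z/0=\Z$, so that $k\nmid m$ means $m\ne0$ when $k=0$.

A {\em loop of length $\ell$} in a graph is a sequence of vertices $v_0,\dots,v_\ell=v_0$ in which consecutive terms are equal or adjacent. It determines a $1$-chain $\sum(v_{i-1},v_i)$, where $(u,v)=-(v,u)$ and $(v,v)=0$. We denote the loop and the chain by the same letter.

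\begin{definition}
Let $\gamma$ be a $1$-cycle in a graph. Define $\area_K(\gamma)\in\{0,1,\dots,\infty\}$ to be the least number of loops of length at most $K$ whose sum is equal to $\gamma$, as a chain with coefficients in $\Z/k$.
\end{definition}

This is the $K$-area of the introduction if $k=0$, and is a lower bound for it in general.

Let $F_n$ be the free group on $a_1,\dots,a_n$. We will compare $C_S$ with the following graph.

\begin{definition}
Let $\Gamma$ be a group containing $F_n$. Let $T(\Gamma)$ be the set of nontrivial elements of $\Gamma$ which are commutators, $k$th powers, or conjugates of some $a_i^{\pm1}$. Let $\Delta(\Gamma)$ be the graph with vertex set $\Gamma$, in which $u$ and $v$ are adjacent when $u^{-1}v\in T(\Gamma)$.
\end{definition}

The graph $\Delta(F_n)$ is connected, and its metric $d$ is left- and right-invariant on $F_n$. Write $\|u\|=d(\id,u)$.

\begin{definition}
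A map $r:G\to F_n$ is a {\em quasimorphism of defect at most $D$} if $r(g^{-1})=r(g)^{-1}$ and $d(r(gh),r(g)r(h))\le D$ for all $g,h\in G$.
\end{definition}

\begin{lemma}\label{lipschitz}
A quasimorphism $r:G\to F_n$ of defect at most $D$ is $\lambda$-Lipschitz from the vertices of $C_S$ to $\Delta(F_n)$. If $S$ comes from a word $W$, then $\lambda$ depends only on $D$ and $W$. If $S$ is the union of the conjugacy classes of $s_1,\dots,s_p$, then $\lambda$ depends only on $D$ and on an upper bound for the $\|r(s_i)\|$.
\end{lemma}
\begin{proof}
Since $d$ is invariant on both sides, $r(g_1\cdots g_\ell)$ is within $(\ell-1)D$ of $r(g_1)\cdots r(g_\ell)$. Hence $r(gs_ig^{-1})$ is within $2D$ of a conjugate of $r(s_i)$, and $r$ takes a value of $W$ to within $|W|D$ of a value of $W$. In the free group on its variables, $W$ is a product of commutators and $k$th powers. So its values have norm bounded in terms of $W$. In either case we get a bound $B$ for $\|r(s)\|$ on $S$, and then $d(r(g),r(gs))\le B+D$ for $s\in S$.
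\end{proof}

\section{Loops in free groups}\label{free_section}

Fix $n\ge3$, and let
$$\Gamma=\langle a_1,\dots,a_n,t_1,\dots,t_n\;|\;t_1a_1t_1^{-1}\cdots t_na_nt_n^{-1}=a_1\cdots a_n\rangle.$$
This is the fundamental group of the double of a sphere with $n+1$ holes, which is a closed orientable surface of genus $n$. The subgroup $F_n=\langle a_1,\dots,a_n\rangle$ is the fundamental group of one of the two halves.

Suppose $\tau=(\tau_1,\dots,\tau_n)$ is a solution, in $F_n$ or in $\Gamma$, of the equation
\begin{equation}\label{equation}
\tau_1a_1\tau_1^{-1}\cdots\tau_na_n\tau_n^{-1}=a_1\cdots a_n.
\end{equation}
Let $\gamma(\tau)$ be the loop of length $2n$, in $\Delta(F_n)$ or $\Delta(\Gamma)$, which starts at $\id$ and whose edges are labeled in turn by
$$\tau_1a_1\tau_1^{-1},\ \dots,\ \tau_na_n\tau_n^{-1},\ a_n^{-1},\ \dots,\ a_1^{-1}.$$
We first study the tautological solution $t=(t_1,\dots,t_n)$ in $\Gamma$. The homology class of a loop is most conveniently recorded by a central extension.

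Let $E$ be the Heisenberg group generated by $\alpha,\beta$, in which $z=\beta\alpha\beta^{-1}\alpha^{-1}$ is central and $\langle z\rangle\cong\Z/k$. Map $\Gamma$ to $E/\langle z\rangle=\Z^2$ by sending $a_1$ to $\alpha$, $t_1$ to $\beta$, and the other generators to $\id$. Pulling back $E$ gives a central extension
$$1\to\langle z\rangle\to\til\Gamma\to\Gamma\to1.$$
Fix lifts $\til a_i$ and $\til t_i$ of the generators. By construction,
\begin{equation}\label{relator}
\til t_1\til a_1\til t_1^{-1}\cdots\til t_n\til a_n\til t_n^{-1}\;\til a_n^{-1}\cdots\til a_1^{-1}=z.
\end{equation}
If $s\in T(\Gamma)$ is written as $[g,h]$, as $g^k$, or as $ga_i^{\pm1}g^{-1}$, then we call $[\til g,\til h]$, $\til g^k$, or $\til g\,\til a_i^{\pm1}\til g^{-1}$ respectively a {\em preferred lift} of $s$. It does not depend on the lifts $\til g,\til h$ of $g,h$. Its inverse is a preferred lift of $s^{-1}$.

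\begin{lemma}\label{short_relations}
Let $s_1,\dots,s_\ell\in T(\Gamma)$, with $\ell<n$ and $s_1\cdots s_\ell=\id$. Then $\til s_1\cdots\til s_\ell=\id$ for any preferred lifts $\til s_j$.
\end{lemma}
\begin{proof}
Let $L<\Gamma$ be generated by all the elements $g,h,a_i$ which occur in the chosen expressions for the $s_j$. There are at most $2\ell<2n$ of these, so they do not span $H_1(\Gamma;\Q)$. Therefore $L$ has infinite index in the surface group $\Gamma$, and is free. Consequently there is a homomorphism $\sigma:L\to\til\Gamma$ lifting the inclusion.

If $s_j$ is written as a commutator or a $k$th power, then $\sigma(s_j)=\til s_j$. If it is written as a conjugate of $a_i^{\pm1}$, then $\sigma(s_j)=\til s_jz^{\pm c_i}$, where $\sigma(a_i)=\til a_iz^{c_i}$. Commutators and $k$th powers vanish in $H_1(\Gamma;\Z/k)$, and the $a_i$ are part of a basis there. So for each $i$, the signed number of $s_j$ written as conjugates of $a_i^{\pm1}$ is zero in $\Z/k$. The powers of $z$ therefore cancel, and $\til s_1\cdots\til s_\ell=\sigma(s_1\cdots s_\ell)=\id$.
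\end{proof}

Taking $\ell=2$, we see that each $s\in T(\Gamma)$ has exactly one preferred lift $\til s$.

\begin{lemma}\label{surface_case}
In $\Delta(\Gamma)$ we have $\area_{n-1}(m\gamma(t))=\infty$ whenever $k\nmid m$.
\end{lemma}
\begin{proof}
Choose a lift $\hat u\in\til\Gamma$ of each $u\in\Gamma$. For an oriented edge $(u,v)$ with label $s=u^{-1}v$, define $\kappa(u,v)\in\Z/k$ by
$$\hat u\,\til s\,\hat v^{-1}=z^{\kappa(u,v)}.$$
Then $\kappa(v,u)=-\kappa(u,v)$, so $\kappa$ is a $1$-cochain. If $\delta$ is a loop whose edges are labeled $s_1,\dots,s_\ell$, then telescoping gives $z^{\kappa(\delta)}=\til s_1\cdots\til s_\ell$. By Lemma~\ref{short_relations}, $\kappa$ vanishes on loops of length less than $n$. By \eqref{relator}, $\kappa(m\gamma(t))=m$.
\end{proof}

To pass from $\Gamma$ to $F_n$ we use the following deep theorem.

\begin{theorem}[Sela \cite{Sela_VI}, Kharlampovich--Myasnikov \cite{KM_elementary}]\label{tarski}
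For $n\ge3$, the subgroup $F_n$ is elementary in $\Gamma$. That is, a first-order sentence in the language of groups, with constants from $F_n$, holds in $F_n$ if and only if it holds in $\Gamma$.
\end{theorem}

This is a special case of the theorem that a hyperbolic tower over a nonabelian free group is an elementary extension of it; see \cite{GLS} for a detailed account. Indeed, $\Gamma$ is obtained from $F_n$ by attaching a surface of Euler characteristic $1-n\le-2$ along its boundary, and the retraction $t_i\mapsto\id$ sends the group of this surface to a nonabelian group. We only need sentences of the form $\forall\exists$. For these the result is the generalized Merzlyakov theorem, or implicit function theorem \cite{Sela_II,KM_implicit}, for the regular quadratic equation \eqref{equation}.

\begin{proposition}\label{free_case}
For every $n\ge3$ and every $N$, there is a solution $\tau$ of \eqref{equation} in $F_n$ such that, in $\Delta(F_n)$,
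$$\area_{n-1}(m\gamma(\tau))>N\quad\text{for all }1\le m\le N\text{ with }k\nmid m.$$
\end{proposition}
\begin{proof}
Fix $m$ and $N$. We may pad a loop by repeating vertices, and pad a sum with constant loops. So the inequality $\area_{n-1}(m\gamma(\tau))\le N$ says that there exist $N$ cyclic sequences, each consisting of $n-1$ group elements, such that
\begin{enumerate}
\item if $u,v$ are consecutive in one of the sequences, then $u^{-1}v$ is trivial, a commutator, a $k$th power, or a conjugate of some $a_i^{\pm1}$; and
\item the sum of the $N$ corresponding chains is $m\gamma(\tau)$, with coefficients in $\Z/k$.
\end{enumerate}
The first condition is existential. The truth of the second depends only on which of the $N(n-1)$ elements and the $2n$ vertices of $\gamma(\tau)$ are equal to one another. So it is a Boolean combination of equations. Thus the inequality is expressed by an existential formula $\phi_{m,N}(\tau)$ with constants $a_i$, and the same formula serves for $F_n$ and for $\Gamma$.

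If the proposition were false, $F_n$ would satisfy the sentence which says that every solution $\tau$ of \eqref{equation} satisfies $\phi_{m,N}(\tau)$ for some $m\le N$ with $k\nmid m$. By Theorem~\ref{tarski} the sentence would hold in $\Gamma$. Taking $\tau=t$ contradicts Lemma~\ref{surface_case}.
\end{proof}

\begin{remark}
By Artin's characterization of braid automorphisms, the loops $\gamma(\tau)$ in $\Delta(F_n)$ correspond to the pure braids on $n$ strands. The proof does not tell us which braids have large area.
\end{remark}

\section{Acylindrically hyperbolic groups}\label{hyperbolic_section}

In this section we prove our first main theorem.

\begin{area_thm}
Let $G$ be acylindrically hyperbolic, and let $S$ be admissible. There is a constant $c$ such that for every $K\ge1$, the $K$-area is unbounded on the set of loops in $C_S$ of length at most $cK$.
\end{area_thm}

We will map $F_n$ into $\langle S\rangle$, and construct a quasimorphism in the other direction, with constants independent of $n$. The construction descends from the counting quasimorphisms of Epstein--Fujiwara \cite{Epstein_Fujiwara}. It combines the sums over separating cosets of Hull--Osin \cite{Hull_Osin} with Rolli's idea \cite{Rolli} of applying an odd function to each syllable, except that we multiply the terms in order instead of adding them.

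The group $G$ has a maximal finite normal subgroup. The quotient $\overline G$ by this subgroup is acylindrically hyperbolic, and has no nontrivial finite normal subgroup \cite{DGO,Hull}. If $y\in\overline G$ has infinite order and $H=\langle y\rangle$, we identify a coset $uH$ with $\Z$ by $m\mapsto uy^m$. The resulting distance and order on $uH$ do not depend on $u$, and are preserved by left multiplication.

\begin{theorem}[\cite{DGO,BBF,BBFS}]\label{projections}
There are a proper malnormal infinite cyclic subgroup $H=\langle y\rangle$ of $\overline G$, an integer $\theta\ge1$, and nonempty sets $\pi_B(A)\subset B$ for distinct left cosets $A,B$ of $H$, such that $g\pi_B(A)=\pi_{gB}(gA)$ for $g\in\overline G$, and the following hold. Write $d_B(A,A')=\diam(\pi_B(A)\cup\pi_B(A'))$.
\begin{enumerate}
\item[(P0)] $\diam\,\pi_B(A)\le\theta$.
\item[(P1)] If $A,B,A'$ are distinct and $d_B(A,A')>\theta$, then $\pi_A(B)=\pi_A(A')$.
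\item[(P2)] For $A\ne A'$, there are only finitely many $B$ with $d_B(A,A')>\theta$.
\end{enumerate}
\end{theorem}

Here $y$ is a loxodromic WPD element which generates its own maximal elementary subgroup; see \cite{DGO}, \S~6, or \cite{Hull}, \S~5. Nearest point projections between translates of an orbit of $H$ satisfy the projection axioms of \cite{BBF}. The equivariant modification which achieves the equality in (P1) is \cite{BBFS}, Thm.~4.1 and Lem.~4.13.

Since $\langle S\rangle$ is infinite, some element of $S$ has nontrivial image in $\overline G$. Since $H$ is proper and malnormal, some conjugate $x\in S$ of this element has image outside $H$. We also write $x$ for its image. The axioms stay true if $\theta$ is increased, so by (P0) and (P2) we may assume:
\begin{enumerate}
\item[(P3)] For each sign, all points of $\pi_H(x^{\pm1}H)$ are within $\theta$ of $\id$, and $d_B(H,x^{\pm1}H)\le\theta$ for all $B\ne H,x^{\pm1}H$.
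\end{enumerate}

For $g\in\overline G$, put $\pi_B(g)=\pi_B(gH)$ if $g\notin B$, and $\pi_B(g)=\{g\}$ if $g\in B$. Extend the notation $d_B$ accordingly. For distinct cosets $A,B$ we then have
\begin{equation}\label{strong}
d_B(g,A)>\theta\quad\Longrightarrow\quad\pi_A(g)=\pi_A(B).
\end{equation}
Indeed, this is vacuous if $g\in A$, holds by definition if $g\in B$, and is (P1) otherwise.

\begin{definition}
For $f,g\in\overline G$, let $\L(f,g)$ be the set of cosets $A$ with $d_A(f,g)>2\theta$. It is finite by (P2). For distinct $A,B\in\L(f,g)$, write $A<B$ if
$$\pi_A(B)=\pi_A(g)\quad\text{and}\quad\pi_B(A)=\pi_B(f).$$
For any coset $A$, let $e_A(f,g)\in\Z$ be the signed distance from $\min\pi_A(f)$ to $\min\pi_A(g)$.
\end{definition}

The next two lemmas are versions of properties of standard paths in \cite{BBFS}. We include the short proofs.

\begin{lemma}
The relation $<$ is a total order on $\L(f,g)$. It is reversed when $f$ and $g$ are exchanged.
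\end{lemma}
\begin{proof}
Let $A,B\in\L(f,g)$ be distinct. One of $d_A(f,B)$ and $d_A(B,g)$ exceeds $\theta$. If the first does, then $\pi_B(f)=\pi_B(A)$ by \eqref{strong}. So $d_B(g,A)=d_B(g,f)>\theta$, and $\pi_A(g)=\pi_A(B)$ by \eqref{strong} again. That is, $A<B$. In the same way, if the second exceeds $\theta$ then $B<A$. We cannot have both, since then $\pi_A(f)=\pi_A(g)$.

If $A<B<A'$, then $d_B(A,A')=d_B(f,g)>\theta$. So $A\ne A'$, and (P1) gives $\pi_A(A')=\pi_A(B)=\pi_A(g)$ and $\pi_{A'}(A)=\pi_{A'}(B)=\pi_{A'}(f)$. Hence $A<A'$. The last assertion is clear from the definition.
\end{proof}

Given $f,g,h\in\overline G$, let $\L_f$ be the set of $A\in\L(f,g)$ with $\pi_A(g)=\pi_A(h)$. This definition is symmetric in $g$ and $h$. The orders induced on $\L_f$ by $\L(f,g)$ and $\L(f,h)$ agree, and $e_A(f,g)=e_A(f,h)$ for $A\in\L_f$. Define $\L_g$ and $\L_h$ in the same way.

\begin{lemma}\label{tripod}
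The ordered set $\L(f,g)$ consists of $\L_f$, followed by at most two cosets, followed by $\L_g$.
\end{lemma}
\begin{proof}
Suppose $A<B$ in $\L(f,g)$ and $d_B(f,h)>\theta$. Then $d_B(A,h)>\theta$, so \eqref{strong} gives $\pi_A(h)=\pi_A(B)=\pi_A(g)$. Hence $A\in\L_f$. This applies in particular when $B\in\L_f$, so $\L_f$ is an initial segment. Symmetrically, if $B<A'$ and $d_B(h,g)>\theta$ then $A'\in\L_g$, and $\L_g$ is a terminal segment. The two segments are disjoint, since $\pi_A(f)\ne\pi_A(g)$ for $A\in\L(f,g)$.

If there were three cosets $A<B<A'$ in neither segment, we would have $d_B(f,h)\le\theta$ and $d_B(h,g)\le\theta$. This contradicts $d_B(f,g)>2\theta$.
\end{proof}

For words with long syllables we can find $\L$ exactly.

\begin{lemma}\label{syllables}
Let $g=y^{e_0}x_1y^{e_1}\cdots x_my^{e_m}$, where $m\ge1$, each $x_l$ is $x$ or $x^{-1}$, and $|e_l|>4\theta$ for all $l$. Then $\L(\id,g)$ consists of $m+1$ cosets $A_0<\dots<A_m$, and $|e_{A_l}(\id,g)-e_l|\le2\theta$ for all $l$.
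\end{lemma}
\begin{proof}
Put $u_0=\id$, $v_l=u_ly^{e_l}$ and $u_{l+1}=v_lx_{l+1}$, so that $v_m=g$. Let $A_l=u_lH=v_lH$. Consecutive cosets are distinct, because $x\notin H$. By (P3), the set $\pi_{A_l}(A_{l-1})$ is within $\theta$ of $u_l$, and $\pi_{A_l}(A_{l+1})$ is within $\theta$ of $v_l$.

We claim that $\pi_{A_l}(\id)=\pi_{A_l}(A_{l-1})$ for $1\le l\le m$. For $l=1$ this is the definition. If it holds for some $l<m$, then $d_{A_l}(\id,A_{l+1})\ge|e_l|-2\theta>\theta$, so it holds for $l+1$ by \eqref{strong}. Working from the other end, $\pi_{A_l}(g)=\pi_{A_l}(A_{l+1})$ for $0\le l<m$.

Thus for every $l$, the sets $\pi_{A_l}(\id)$ and $\pi_{A_l}(g)$ are within $\theta$ of $u_l$ and $v_l$ respectively. This proves that $A_l\in\L(\id,g)$, and gives the estimate for $e_{A_l}$. The equalities above say that $A_l<A_{l+1}$.

Suppose $B$ is another element of $\L(\id,g)$. If $B<A_0$ or $A_m<B$, then $\pi_B(\id)=\pi_B(g)$, because $\id\in A_0$ and $g\in A_m$. If $A_l<B<A_{l+1}$, then $d_B(\id,g)=d_B(A_l,A_{l+1})\le\theta$ by (P3). Each case contradicts $d_B(\id,g)>2\theta$.
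\end{proof}

\begin{lemma}\label{retraction}
There is an integer $\lambda\ge1$ such that for every $n$ there are a homomorphism $j:F_n\to\langle S\rangle$ and a map $r:\langle S\rangle\to F_n$ with the following properties:
\begin{enumerate}
\item each $j(a_i)$ is a product of three elements of $S$;
\item $r$ is $\lambda$-Lipschitz from the vertices of $C_S$ to $\Delta(F_n)$;
\item $r\circ j$ is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=4\theta+1$, and let $\nu(e)$ be the integer nearest to $e/M$. Define $b:\Z\to F_n$ by $b(e)=a_i^{\pm1}$ if $\nu(e)=\pm(5i+1)$ with $1\le i\le n$, and $b(e)=\id$ otherwise. Then $b(-e)=b(e)^{-1}$. For $f,g\in\overline G$ put
$$r(f,g)=\prod_{A\in\L(f,g)}b(e_A(f,g)),$$
with the factors in increasing order. This is invariant under left multiplication by $\overline G$, and $r(g,f)=r(f,g)^{-1}$.

Given $f,g,h$, let $P_f$ be the part of the product $r(f,g)$ which comes from $\L_f$. It is also the part of $r(f,h)$ which comes from $\L_f$. Define $P_g$ and $P_h$ similarly. By Lemma~\ref{tripod},
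$$r(f,g)=P_fQ_1P_g^{-1},\qquad r(g,h)=P_gQ_2P_h^{-1},\qquad r(h,f)=P_hQ_3P_f^{-1},$$
where each $Q_l$ is a product of at most two letters. Hence $\|r(f,g)r(g,h)r(h,f)\|\le6$. It follows that $r(g):=r(\id,\overline g)$ is a quasimorphism $G\to F_n$ of defect at most $6$, where $\overline g$ is the image of $g$ in $\overline G$. Moreover $\|r(g)\|$ is at most the cardinality of $\L(\id,\overline g)$, which does not depend on $n$. So Lemma~\ref{lipschitz} gives property (2), with $\lambda$ independent of $n$.

Let $\eta\in G$ be a lift of $y^M$, and define
$$j(a_i)=w_i=\eta^{5i+2}\,x\,\eta^{5i+1}\,x\,\eta^{2}\,x\,\eta^{-10i-5}.$$
The exponents of $\eta$ add up to zero, so $w_i$ is a product of three conjugates of $x$. This is property (1).

Let $u\in F_n$ be a nonempty reduced word. Substitute $w_i$ for $a_i$, and combine adjacent powers of $\eta$. At a junction $w_iw_l$ or $w_i^{-1}w_l^{-1}$, the new exponent is congruent to $\pm2$ modulo $5$. At a junction $w_iw_l^{-1}$ or $w_i^{-1}w_l$ we have $i\ne l$, and the new exponent is a nonzero multiple of $5$. Thus all exponents of $\eta$ in $j(u)$ are nonzero. Those congruent to $\pm1$ modulo $5$ are exactly the exponents $\pm(5i+1)$, one for each letter $a_i^{\pm1}$ of $u$.

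Lemma~\ref{syllables} now applies to the image of $j(u)$ in $\overline G$. It shows that the integers $\nu(e_A)$, taken in order, are precisely these exponents of $\eta$. Therefore $r(j(u))=u$, which is property (3).
\end{proof}

The following proposition contains Theorem~A as the case $m=1$.

\begin{proposition}\label{main}
There is a constant $c\ge1$ such that for all integers $K,N\ge1$, the graph $C_S$ contains a loop $\gamma$ based at $\id$, of length at most $cK$, with
$$\area_K(m\gamma)>N\quad\text{for all }1\le m\le N\text{ with }k\nmid m.$$
\end{proposition}
\begin{proof}
Let $n=3\lambda K+3$, and take $j$ and $r$ from Lemma~\ref{retraction}. Let $\gamma(\tau)$ be the loop in $\Delta(F_n)$ given by Proposition~\ref{free_case}, with $(2n+1)N$ in place of $N$. Each of its edges $(u,v)$ is labeled by a conjugate of some $a_i^{\pm1}$. So $j(u)$ and $j(v)$ are joined by a path of length at most $3$ in $C_S$. These paths form a loop $\gamma$ of length at most $6n\le36\lambda K$.

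Extend $r$ to a map $r_*$ of $1$-chains, by sending each edge of $C_S$ to a path of length at most $\lambda$ between the images of its endpoints, and the reversed edge to the reversed path. Then $r_*$ takes a loop of length at most $K$ to a loop of length at most $\lambda K\le n-1$. Since $r\circ j$ is the identity, $\gamma(\tau)-r_*\gamma$ is a sum of $2n$ loops of length at most $3\lambda+1\le n-1$. For $m$ as in the statement we get
$$(2n+1)N<\area_{n-1}(m\gamma(\tau))\le\area_K(m\gamma)+2nm.$$
As $m\le N$, this proves the proposition with $c=36\lambda$.
\end{proof}

\begin{remark}\label{quotient_remark}
We used only that $G$ surjects onto an acylindrically hyperbolic group in which $\langle S\rangle$ has infinite image. Both main theorems hold under this weaker hypothesis. For example, they apply to the conjugation invariant word metric on any nonabelian right-angled Artin group.
\end{remark}

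\section{Asymptotic cones}\label{cone_section}

Fix a nonprincipal ultrafilter $\omega$ on $\N$, and positive numbers $d_i\to\infty$. Let $d_S$ denote distance in $C_S$.

\begin{definition}
Consider the sequences $(g_i)$ in $\langle S\rangle$ for which $d_S(\id,g_i)/d_i$ is bounded, with the pseudometric $\lim_\omega d_S(g_i,h_i)/d_i$. The {\em asymptotic cone} $Y$ is the associated metric space.
\end{definition}

The space $Y$ is complete and geodesic. Termwise multiplication makes it a group, and its metric is left- and right-invariant.

For $\epsilon>0$, let $R_\epsilon$ be the simplicial complex whose simplices are the finite subsets of $Y$ of diameter less than $\epsilon$. The singular homology of $Y$ can be computed with singular simplices whose images have diameter less than $\epsilon$. Replacing each of these by its sequence of vertices gives a homomorphism
$$h_\epsilon:H_1(Y;\Z/k)\to H_1(R_\epsilon;\Z/k),$$
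which kills every loop of diameter less than $\epsilon$.

The next lemma adapts Gromov's argument that simply connected cones give an isoperimetric inequality (\cite{Gromov}, 5.F). Here $c$ is the constant of Proposition~\ref{main}.

\begin{lemma}\label{essential}
For every $\epsilon>0$ there is a loop $\gamma$ in $Y$, based at $\id$ and of diameter at most $3c\epsilon$, such that $h_\epsilon(m\gamma)\ne0$ whenever $k\nmid m$.
\end{lemma}
\begin{proof}
Let $\gamma_i$ be the loop given by Proposition~\ref{main} for $K_i=\lceil3\epsilon d_i\rceil$ and $N=i$. Let $\ell_i\le cK_i$ be its length. For $s\in[0,1]$, let $\gamma(s)\in Y$ be represented by the sequence whose $i$th term is the vertex of $\gamma_i$ numbered $\lfloor s\ell_i\rfloor$. Then $\gamma$ is a $3c\epsilon$-Lipschitz loop.

Fix an integer $p>3c$, and put $q_l=\gamma(l/p)$. The class $h_\epsilon(\gamma)$ is represented by $\sum_{l=1}^p(q_{l-1},q_l)$. Suppose $h_\epsilon(m\gamma)=0$ for some $m$ with $k\nmid m$; we may take $m>0$. Then $m\sum(q_{l-1},q_l)$ is the boundary, modulo $k$, of a sum of finitely many oriented triangles of $R_\epsilon$. Let $J$ be their number, counted with repetition.

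Only finitely many points of $Y$ occur in this equation. Choose one representative sequence for each of them. For each $i$ and each pair of these points, choose a geodesic in $C_S$ between the $i$th terms of their representatives, using the same geodesic in both directions. Replacing edges by these geodesics turns $\sum(q_{l-1},q_l)$ into a loop $\gamma_i'$ in $C_S$. It also expresses $m\gamma_i'$, modulo $k$, as a sum of $J$ loops. For $\omega$-almost all $i$, each of these has length less than $3\epsilon d_i$.

Now join the vertex of $\gamma_i$ numbered $\lfloor l\ell_i/p\rfloor$ to the $i$th term of the representative of $q_l$, by a geodesic. The length of this geodesic, divided by $d_i$, has $\omega$-limit zero. This expresses $\gamma_i-\gamma_i'$ as a sum of $p$ loops. Each consists of two of these short geodesics, an arc of $\gamma_i$, and an arc of $\gamma_i'$. For $\omega$-almost all $i$ the two arcs are shorter than $\epsilon d_i$, and the loop is shorter than $3\epsilon d_i$.

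Hence $\area_{K_i}(m\gamma_i)\le J+mp$ for $\omega$-almost all $i$. For $i>J+mp$ this contradicts the choice of $\gamma_i$.
\end{proof}

We can now prove our second main theorem. The group structure on $Y$ lets us combine loops of different sizes into a single map of an infinite torus.

\begin{cone_thm}
Let $G$ be acylindrically hyperbolic, let $S$ be admissible, and let $Y$ be any asymptotic cone of $C_S$. Then $\pi_1(Y)$ is uncountable, $Y$ is not semilocally simply connected, and $H_m(Y;\Z)$ is infinitely generated for every $m\ge1$. If $S$ is a finite union of conjugacy classes, or comes from a word whose exponent sums all vanish, then $\pi_1(Y)$ contains $\Z^\N$.
\end{cone_thm}
\begin{proof}
Let $\epsilon_l=(7c)^{-l}$ for $l\ge1$, and let $\delta_l:\T\to Y$ be the loop given by Lemma~\ref{essential} for $\epsilon_l$, where $\T$ is the circle. These loops are essential and shrink to $\id$, so $Y$ is not semilocally simply connected. Note that
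$$\sum_{i>l}\diam(\delta_i)\le\epsilon_l/2.$$
Define $\Phi:\T^\N\to Y$ by the infinite product
$$\Phi(s_1,s_2,\dots)=\delta_1(s_1)\delta_2(s_2)\cdots.$$
Since the metric on $Y$ is complete and invariant on both sides, the product converges uniformly, and $\Phi$ is continuous. For the same reason, the subtorus where the first $l$ coordinates vanish has image of diameter less than $\epsilon_l$.

We claim that the composition
$$\Z^\N=\pi_1(\T^\N)\xrightarrow{\ \Phi_*\ }\pi_1(Y)\longrightarrow H_1(Y;\Z/k)$$
has kernel exactly $k\Z^\N$. The kernel certainly contains this subgroup. Suppose $v\notin k\Z^\N$, and let $l$ be the first index with $k\nmid v_l$. Modulo $k\Z^\N$, the element $v$ is the sum of $v_l$ times the $l$th coordinate circle and a loop in the subtorus above. The image of the latter is killed by $h_{\epsilon_l}$. So $h_{\epsilon_l}$ takes the image of $v$ to $h_{\epsilon_l}(v_l\delta_l)\ne0$. This proves the claim. It follows that $\pi_1(Y)$ is uncountable, and that $\Phi_*$ is injective if $k=0$.

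Finally, let $\mathbb K$ be $\Q$ if $k=0$, and $\Z/k$ otherwise. Restrict $\Phi$ to the torus $\T^p$ given by the first $p$ coordinates. By the claim, $H_1(\T^p;\mathbb K)\to H_1(Y;\mathbb K)$ is injective, so $H^1(Y;\mathbb K)\to H^1(\T^p;\mathbb K)$ is surjective. The cohomology ring of $\T^p$ is generated in degree one. So $\Phi^*$ is surjective in every degree, and dually $H_m(\T^p;\mathbb K)\to H_m(Y;\mathbb K)$ is injective. Since $H_m(\T^p;\mathbb K)$ is spanned by integral classes, the image of $H_m(Y;\Z)$ in $H_m(Y;\mathbb K)$ spans a subspace of dimension at least $\binom pm$. As $p$ is arbitrary, $H_m(Y;\Z)$ is infinitely generated.
\end{proof}

The conjugation invariant word metric on a virtually cyclic group is either bounded or quasi-isometric to $\Z$. Together with Theorem~B, this gives:

\begin{corollary}
Let $G$ be a word-hyperbolic group with its conjugation invariant word metric. If $G$ is elementary, all its asymptotic cones are contractible. Otherwise none of them is simply connected.
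\end{corollary}

All the homology found in Theorem~B comes from products of loops. This suggests the following question.

\begin{question}
Let $F$ be a nonabelian free group of finite rank, with its conjugation invariant word metric. Are the asymptotic cones of $F$ aspherical?
\end{question}

\end{document}
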